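\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\Fh}{\hat F^{c}}
\newcommand{\fr}{{\rm free}}
\begin{document}

\title{NEUTRINO \& CHARGED-LEPTON NUCLEAR CORRECTIONS\\
WITHOUT A PDF PARAMETERIZATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We express the charged-lepton structure function $F_2$ of a nucleus through
the inclusive and charm-production neutrino structure functions of the same
nucleus. The relation retains the charm mass and contains no parton
distribution functions (PDFs) and no free-proton baseline. It holds order by
order in $\alpha_s$ at leading twist, and it is necessary and sufficient for
these observables to share one set of PDFs at a given scale. We give the
next-to-leading order (NLO) kernels in closed form, and find that the one
acting on the charm data is a probability distribution. This yields the
optimal NLO bound on how far a change of nuclear PDFs can move the
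charged-lepton prediction, and a bound on the difference between the neutrino
and charged-lepton nuclear correction factors.
\end{abstract}

\section{Universality of Nuclear Corrections}

Neutrino deeply inelastic scattering (DIS) is one of the main sources of
flavor separation in global PDF analyses. The precise data come from iron and
lead, so their use depends on knowing how nuclear effects in $W$ exchange are
related to those in photon exchange.

Schienbein {\it et al.}~\cite{sch} fitted iron PDFs to NuTeV inclusive data
and NuTeV/CCFR dimuon data. Their nuclear correction factors disagreed with
the charged-lepton ones, and their prediction for $F_2^{Fe}/F_2^D$ lacked the
anti-shadowing enhancement. They asked how different the two kinds of
correction can be. Combined fits have since found both
incompatibility~\cite{kov} and compatibility~\cite{ps}. The most extensive
study~\cite{muz} confirmed a tension, but stressed that such a verdict depends
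on the parameterization, on the choice of free parameters and on the proton
baseline. The recent nCTEQ26 analysis still leaves out the inclusive iron
neutrino data~\cite{n26}.

There are two established ways to compare the processes without a fit. The
first is the parton-model ``5/18 rule''~\cite{ls}, applied to iron in
Ref.~\cite{kal}. Its strange and charm corrections matter at small $x$, and at
NLO they have been evaluated with chosen PDF sets~\cite{gkr,kre}. The second is
to eliminate the PDFs in favor of observables~\cite{fp,hs}. The closest work to
ours is the NLO physical basis of Lappi {\it et al.}~\cite{lap}, which is
restricted to massless quarks and omits Cabibbo mixing. The charm mass cannot be
neglected in the present problem, since $m^2/Q^2\approx1/3$ at $Q^2=5$~GeV$^2$.

Here we carry out the elimination with massive charm, for a nucleus of
arbitrary isospin, using the same kinds of data as Ref.~\cite{sch}. The method
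of elimination and the coefficient functions are taken from the literature. To
our knowledge the resulting relation, the positivity of its charm kernel and the
bounds are new. They apply to all PDFs at once, and so remove the dependence on
parameterization and baseline from the compatibility question. The work is
analytic, and we perform no fit.

\section{Charged-Lepton $F_2$ from Neutrino Data}

We assume leading-twist factorization~\cite{col} with three light flavors and a
charm quark of mass $m$. Target-mass effects, intrinsic charm and the third
generation are neglected. We work in the $\overline{\rm MS}$ scheme at $\mu=Q>m$,
with $C_F=4/3$ and
\begin{equation}
a=\frac{\alpha_s(Q^2)}{2\pi},\qquad \epsilon=\frac{m^2}{Q^2},\qquad
\lambda=1-\epsilon,\qquad (k\otimes F)(x)=\int_0^1\!dz\,k(z)F(x/z).
\end{equation}
All quantities are per nucleon and vanish above some $x_{\max}$, which may
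exceed one. Inside a kernel, $1$ stands for $\delta(1-z)$.

Let $F^\gamma$ be the electromagnetic $F_2$, and $F^W$ the average of
$F_2^\nu$ and $F_2^{\bar\nu}$. We write $F^W=F^u+F^c$, where $F^c$ counts final
states with net charm and $F^u$ counts the rest. We denote by $\Delta$ the
difference $xF_3^\nu-xF_3^{\bar\nu}$ for final states without net charm. We
also define
\begin{equation}
\Fh(x,Q^2)=F^c(\lambda x,\lambda Q^2),\qquad
Y=\frac{\partial F^u}{\partial\ln Q^2}-aP_{qq}\otimes F^u ,
\label{eq:obs}
\end{equation}
where $P_{qq}$ is the one-loop splitting function. Thus the charm data are taken
at the same energy transfer as the photon data, but at virtuality $Q^2-m^2$.
At that point the slow-rescaling variable equals $x$.

By charge conjugation, these observables depend only on $G=xg$ and on the sums
$q^+=x(q+\bar q)$. With $\sigma=\sin^2\theta_C$ we use the combinations
\begin{equation}
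U=u^+,\qquad D=(1-\sigma)d^++\sigma s^+,\qquad S=\sigma d^++(1-\sigma)s^+ .
\end{equation}
Let $\Phi_q=(1+ac_q)\otimes q+2ac_g\otimes G$ for $q=U,D,S$, where $c_q$ and
$c_g$ are the massless $F_2$ coefficient functions. Since $D+S=d^++s^+$, we have
through $O(a)$~\cite{fp,gkr}
\begin{align}
F^\gamma&=\tfrac19\,(4\Phi_U+\Phi_D+\Phi_S)+\tfrac89\,a\,c_h\otimes G,
 \label{eq:Fg}\\
F^u&=\Phi_U+\Phi_D,\label{eq:Fu}\\
\Delta&=2\,[\,1+ac_q-aC_F(1+z)\,]\otimes(D-U),\label{eq:De}\\
\Fh&=(1+ah)\otimes S+2a\,(c_g+b)\otimes G,\label{eq:Fc}\\
Y&=4a\,P\otimes G .\label{eq:Y}
\end{align}
Here $P=\frac12[z^2+(1-z)^2]$ and $c_g=P\ln\frac{1-z}{z}+4z(1-z)-\frac12$.
The photon--gluon fusion coefficient~\cite{ikk} is a Born cross section, so it
is non-negative. It vanishes for $z>1/(1+4\epsilon)$, and below that point
\begin{equation}
c_h=\left[P+2\epsilon z(1-3z)-4\epsilon^2z^2\right]\ln\frac{1+\beta}{1-\beta}
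+\frac{\beta}{2}\left[(8-4\epsilon)z(1-z)-1\right],
\end{equation}
with $\beta^2=1-4\epsilon z/(1-z)$.

The charged-current coefficients are given in Eqs.~(A1)--(A7) of
Ref.~\cite{gkr}. Their logarithm of $\mu$ vanishes here, because
$\lambda Q^2+m^2=\mu^2$. With $k=(\epsilon/\lambda)\ln\epsilon$ and
$w=(1-z)/(\epsilon z)$ they read
\begin{align}
\frac{h}{C_F}={}&-\Big(4+\frac{1}{2\lambda}+\frac{\pi^2}{3}
 +\frac{1+\lambda}{2\lambda}k\Big)\delta(1-z)-\frac{1+z^2}{1-z}\ln z\nonumber\\
&+(1+z^2)\Big[\frac{2\ln(1-z)-\ln(1-\lambda z)}{1-z}\Big]_+
 +\frac{2-2z^2-2/z}{(1-z)_+}\nonumber\\
&+\frac{(1-z)(2+z)}{z(1-\lambda z)}
 +\frac12\Big[\frac{1-z}{(1-\lambda z)^2}\Big]_+ ,\label{eq:h}\\
b={}&P\ln w+(4-18\epsilon+12\epsilon^2)z(1-z)
 +\frac{\epsilon}{1-\lambda z}-\frac12\nonumber\\
&+6\epsilon\lambda z(1-2\lambda z)\ln(1+w).\label{eq:b}
\end{align}
Setting $\lambda=1$ in $h$ gives $c_q$.

We begin with the quark coefficients. Let $L=\ln[(1-\lambda z)/(1-z)]$, which
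is positive. Subtracting Eq.~(\ref{eq:h}) from its massless limit gives
\begin{align}
\frac{c_q-h}{C_F}={}&\frac{\epsilon+(1+\lambda)k}{2\lambda}\,\delta(1-z)
+(1+z^2)\Big[\frac{L}{1-z}\Big]_++\frac{\epsilon(2+z)}{1-\lambda z}\nonumber\\
&+\frac12\Big[\frac1{1-z}-\frac{1-z}{(1-\lambda z)^2}\Big]_+ .
\end{align}
The integral of the second term is $-\int_0^1(1+z)L\,dz$. The four terms
therefore integrate to
\begin{equation}
\frac{\epsilon+(1+\lambda)k}{2\lambda}+\frac{\epsilon+(1+3\lambda)k}{2\lambda}
-\frac{\epsilon+(1+2\lambda)k}{\lambda}+0=0 ,
\end{equation}
as one expects from the Adler sum rule. Hence $c_q-h=C_F[d]_+$ is a pure plus
distribution, with
\begin{equation}
d(z)=\frac{1+z^2}{1-z}\,L+\frac{\epsilon(2+z)}{1-\lambda z}
+\frac12\Big[\frac1{1-z}-\frac{1-z}{(1-\lambda z)^2}\Big].
\label{eq:d}
\end{equation}
Each of these three terms is positive for $0<z<1$.

It follows that {\it the convolution exponential $M=\exp(aC_F[d]_+)$ is a
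probability distribution in $z$}. To prove this, let $d_\tau$ be $d$ restricted
to $z<1-\tau$. Then
\begin{equation}
M_\tau=e^{-aC_F\int d_\tau}\sum_{j\ge0}\frac{(aC_Fd_\tau)^{\otimes j}}{j!}
\end{equation}
is a non-negative measure of unit mass. Since $(1-z)d(z)$ is integrable, its
moments converge as $\tau\to0$. Polynomials are dense in $C[0,1]$, so $M_\tau$
converges weakly to a probability measure $M$, with
\begin{equation}
\int_0^1\!dz\,z^nM(z)=\exp\Big[-aC_F\int_0^1\!dz\,(1-z^n)\,d(z)\Big].
\label{eq:M}
\end{equation}
Because $M=1+a(c_q-h)+O(a^2)$, Eq.~(\ref{eq:Fc}) becomes
\begin{equation}
\Phi_S=M\otimes\Fh-2a\,b\otimes G+O(a^2).
\label{eq:PhiS}
\end{equation}
Up to the gluon term, the strange contribution to photon scattering is thus an
{\it average} of the charm data at $x'\ge x$. Undoing the charm mass does not
amplify errors.

We next remove the light quarks. Equation~(\ref{eq:De}) gives
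$\Phi_U-\Phi_D=-\frac12K\otimes\Delta+O(a^2)$, with the positive kernel
$K=1+aC_F(1+z)$. Moreover,
$\frac19(4\Phi_U+\Phi_D)=\frac5{18}F^u+\frac16(\Phi_U-\Phi_D)$.
Inserting these and Eq.~(\ref{eq:PhiS}) into Eq.~(\ref{eq:Fg}), we obtain
\begin{equation}
\boxed{\;F^\gamma=\frac5{18}F^u+\frac19\,M\otimes\Fh-\frac1{12}\,K\otimes\Delta
+\frac{2a}{9}\,\Gamma\otimes G+O(a^2)\;}
\label{eq:main}
\end{equation}
where $\Gamma=4c_h-b$ is an integrable function. The Cabibbo angle has dropped
out, and we have assumed neither isospin symmetry nor $s=\bar s$.

The gluon is removed with Eq.~(\ref{eq:Y}), by the inversion technique of
Ref.~\cite{bdm}. The moments of $P$ satisfy
\begin{equation}
\Big[2\int_0^1\!dz\,z^nP\Big]^{-1}=\frac{(n+1)(n+2)(n+3)}{n^2+3n+4}
=n+3-\frac{2(n+3)}{n^2+3n+4}.
\end{equation}
Multiplication by $n$ corresponds to $-x\partial_x$, and $(n+3)/(n^2+3n+4)$ is
the moment of
\begin{equation}
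\rho(z)=\sqrt z\,\Big[\cos\Big(\tfrac{\sqrt7}{2}\ln\tfrac1z\Big)
+\tfrac{3}{\sqrt7}\sin\Big(\tfrac{\sqrt7}{2}\ln\tfrac1z\Big)\Big].
\end{equation}
Therefore
\begin{equation}
2a\,G=(3-x\partial_x)\,Y-2\rho\otimes Y+O(a^2).
\label{eq:G}
\end{equation}
Together, Eqs.~(\ref{eq:main}) and (\ref{eq:G}) give $F^\gamma(x,Q^2)$ from
neutrino observables alone. Only their values at $x'\ge x$ enter, so no
extrapolation to smaller $x$ is needed.

The construction extends to all orders. {\it There are unique kernels $k_i$,
power series in $a$ that do not depend on the target, such that}
\begin{equation}
F^\gamma=k_1\otimes F^u+k_2\otimes\Fh+k_3\otimes\Delta+k_4\otimes Y .
\label{eq:all}
\end{equation}
{\it At a given $Q^2$, the five observables arise from a common set of PDFs,
order by order in $a$, if and only if Eq.~(\ref{eq:all}) holds.} Positivity and
sum rules are not imposed in this statement. They can only exclude further
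cases.

For the proof, note that distributions supported in $0<z\le1$ form a commutative
algebra under $\otimes$, and that $P$ is invertible in it by the calculation
above. Every gluon coefficient starts at $O(a)$. Hence the map $T$ from
$(U,D,S,\bar G)$, with $\bar G=aG$, to $(F^u,\Delta,\Fh,Y)$ is a $4\times4$
matrix of power series over this algebra. Its value $T_0$ at $a=0$, for fixed
$\bar G$, is
\begin{align}
F^u&=U+D+4c_g\otimes\bar G,& \Delta&=2(D-U),\nonumber\\
\Fh&=S+2(c_g+b)\otimes\bar G,& Y&=4P\otimes\bar G .
\end{align}
The last equation fixes $\bar G$, and the other three then fix $U$, $D$ and $S$.
So $T_0$ is invertible, and
$T^{-1}=\sum_{j\ge0}[-T_0^{-1}(T-T_0)]^jT_0^{-1}$ has finitely many terms at
each order. Any four neutrino inputs thus correspond to exactly one set
$(U,D,S,\bar G)$. Inserting this set into $F^\gamma$ gives
Eq.~(\ref{eq:all}), which proves both directions. The kernels are unique
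because the inputs are arbitrary, and so they do not depend on the
factorization scheme.

As a check, for $\epsilon\to0$ we have $M\to1$, while $b$ and $c_h$ both
approach $c_g+P\ln(1/\epsilon)$. With $\Phi_C=2ac_h\otimes G$,
Eq.~(\ref{eq:main}) reduces to the familiar corrected 5/18 rule,
$F^\gamma=\frac5{18}F^W+\frac16(\Phi_U+\Phi_C-\Phi_D-\Phi_S)$.

Two variants are useful in practice. First, $\Delta$ is hard to measure, but it
is not needed if $u^+=d^+$. With $\kappa=\sigma/(2-3\sigma)\approx0.027$, the
definitions give $U-D=\kappa(U+D-2S)+(1-\kappa)(u^+-d^+)$. For $u^+=d^+$ this
implies $\Phi_U-\Phi_D=\kappa(F^u-2\Phi_S)$, so through $O(a)$
\begin{equation}
F^\gamma=\Big(\frac5{18}+\frac\kappa6\Big)F^u+\frac{1-3\kappa}{9}\,M\otimes\Fh
+\frac{2a}9\,[\,4c_h-(1-3\kappa)b\,]\otimes G .
\label{eq:iso}
\end{equation}
A neutron excess adds $\frac16(1-\kappa)(1+ac_q)\otimes(u^+-d^+)$.

Second, the charm cross section at fixed inelasticity $y$ may replace $\Fh$.
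Normalized to $S$ at leading order, the $\nu+\bar\nu$ cross section is an
average of the three rescaled structure functions $i=1,2,3$ of Ref.~\cite{gkr}.
The weights are proportional to $\lambda y^2/2$, $1-y$ and $\lambda y(1-y/2)$.
For $i=1$ and $i=3$, Table~1 of Ref.~\cite{gkr} shows that the middle term of
Eq.~(\ref{eq:d}) is replaced by
\begin{equation}
2z+\frac{\epsilon z^2}{1-\lambda z}\qquad\text{and}\qquad
1+z+\frac{\epsilon z}{1-\lambda z},
\end{equation}
respectively. Both are positive. Hence $M$ remains a positive kernel, now of
mass $1+O(a)$, and $c_g+b$ is replaced by the same average of the three gluon
coefficients.

\section{Bounds on the Nuclear Correction Factors}

We now ask how much freedom a fit to neutrino data leaves in the
charged-lepton prediction. Throughout this section we drop the $O(a^2)$ remainder
of Eq.~(\ref{eq:main}).

Consider any two PDF sets, and let $\delta$ denote their difference. Suppose
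that for $x'\ge x$ the quantities $|\delta F^u|$, $|\delta\Fh|$,
$|\delta\Delta|$ and $|\delta G|$ are bounded by smooth functions $E_u$, $E_c$,
$E_\Delta$ and $E_G$. The last of these may come from Eq.~(\ref{eq:G}) or from
other data. Since $M$ and $K$ are positive,
\begin{equation}
|\delta F^\gamma(x)|\le\frac5{18}E_u+\frac19\,M\otimes E_c
+\frac1{12}\,K\otimes E_\Delta+\frac{2a}9\,|\Gamma|\otimes E_G .
\label{eq:bound}
\end{equation}
{\it Under these hypotheses the bound is optimal, at every $x$ and for every
choice of the $E$'s.} Indeed, for any $\delta G$,
Eqs.~(\ref{eq:Fu})--(\ref{eq:Fc}) can be solved for quark variations giving
$\delta F^u=E_u$, $\delta\Fh=E_c$ and $\delta\Delta=-E_\Delta$. Now let
$\delta G(x')$ tend to $E_G(x')\,{\rm sgn}\,\Gamma(x/x')$ through smooth functions
bounded by $E_G$. By dominated convergence, $\delta F^\gamma(x)$ approaches the
right-hand side.

We next turn to the correction factors $R[{\cal O}]={\cal O}/{\cal O}_\fr$ of
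Ref.~\cite{sch}, where ${\cal O}_\fr$ is computed from any free-nucleon baseline.
Fix $x$, set $t=R[F^W](x)$, and take
$\delta{\cal O}={\cal O}-t\,{\cal O}_\fr$. Equation~(\ref{eq:main}) is linear and
target independent, so it holds for these differences. Using $\delta F^W(x)=0$,
we find
\begin{align}
\big(R[F^\gamma]-R[F^W]\big)F^\gamma_\fr={}&-\frac5{18}\,\delta F^c
+\frac19\,M\otimes\delta\Fh\nonumber\\
&-\frac1{12}\,K\otimes\delta\Delta+\frac{2a}9\,\Gamma\otimes\delta G .
\label{eq:R}
\end{align}
The nuclear modification of $F^u$ has cancelled, whatever its size or shape. At
this order the two correction factors can differ only through charm production,
the flavor difference $\Delta$ and the gluon.

Suppose that $R[F^c](x)$ and $R[\Fh](x')$ lie within $\eta_c$ of $t$, and
$R[G](x')$ within $\eta_G$ of $t$, for all $x'\ge x$. For a non-negative baseline,
Eq.~(\ref{eq:R}) then gives
\begin{align}
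\big|R[F^\gamma]-R[F^W]\big|\le\frac1{F^\gamma_\fr}\Big\{&
\eta_c\Big(\frac5{18}F^c_\fr+\frac19M\otimes\Fh_\fr\Big)\nonumber\\
&+\frac1{12}K\otimes|\delta\Delta|
+\eta_G\,\frac{2a}9\,|\Gamma|\otimes G_\fr\Big\}.
\label{eq:Rbound}
\end{align}
A difference between the two factors is therefore not in itself a sign of
non-universality, but a violation of Eq.~(\ref{eq:Rbound}) is.

To put numbers on the gluon term we need two integrals. The first is
known~\cite{ikk}:
\begin{equation}
\int_0^1\!c_h\,dz=\frac16+\frac{1-\epsilon}{3}\,v\ln\frac{1+v}{1-v},\qquad
v=(1+4\epsilon)^{-1/2}.
\end{equation}
For the second, integrate the last term of Eq.~(\ref{eq:b}) by parts, using
$\partial_z\ln(1+w)=-1/[z(1-\lambda z)]$. This gives
$2\epsilon\lambda+\epsilon+k$. The other terms give
$\frac13\ln\frac1\epsilon+\frac16(4-18\epsilon+12\epsilon^2)-k-\frac12$, so
\begin{equation}
\int_0^1\!b\,dz=\frac13\ln\frac1\epsilon+\frac16 .
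\end{equation}

We now take $\epsilon=1/3$, which corresponds to $Q^2\approx5$~GeV$^2$ for
$m=1.3$~GeV, and bound the negative part of $b$. With $\zeta=\frac34-z$,
\begin{equation}
b=P\ln w+r+\tfrac{16}{9}\,z\,\zeta\ln(1+w),\qquad
r=\frac1{3-2z}-\frac12-\frac23z(1-z).
\end{equation}
We have $\frac14\le P\le\frac12$ and
$r\ge-\frac16-\frac49z+\frac23z^2>-\frac14$. The function $r$ is convex, and
its tangent at $z=\frac34$ gives $r\ge\frac1{24}-\frac{11}9\zeta$. There are
three ranges.
\begin{itemize}
\item For $z\le\frac12$ we have $P\ln w\ge\frac14\ln3>\frac14$, so $b>0$.
\item For $\frac12\le z\le\frac34$ we have $\ln w\ge4\zeta$, because
$-\partial_z\ln w=1/[z(1-z)]\ge4$. Hence
$b\ge\frac1{24}+(1+\frac89\ln2-\frac{11}9)\zeta>0$.
\item For $z\ge\frac34$, the inequality $\ln(1+w)\le w$ shows that the last term
is at least $-\frac43|\zeta|$. Its sum with $r$ is at least
$\frac1{24}-\frac19|\zeta|>0$, so $b\ge\frac12\ln w$.
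\end{itemize}
Since $\int_{3/4}^1\ln w\,dz=-\ln\frac43$, we conclude that
\begin{equation}
\int_0^1|\Gamma|\,dz\le4\int_0^1c_h\,dz+\int_0^1b\,dz+\ln\frac43
<1.579+0.533+0.288=2.4 .
\end{equation}
For $\alpha_s=0.29$, Eq.~(\ref{eq:bound}) then implies
\begin{equation}
|\delta F^\gamma|\le0.278\,|\delta F^u|+0.112\,\|\delta\Fh\|
+0.092\,\|\delta\Delta\|+0.025\,\|\delta G\| ,
\end{equation}
where $\|\cdot\|$ is the supremum over $x'\ge x$.

As an illustration, take the round value $F^\gamma=0.35$, typical of the
anti-shadowing region, and require a 5\% shift at fixed inclusive $F^W$. Acting
alone, the charm structure functions would have to change somewhere by at least
$0.045$, or $\Delta$ by $0.19$, or $xg$ by $0.7$. No additional flexibility in a
parameterization can lower these thresholds.

Finally, the kinematics of Eq.~(\ref{eq:obs}) also protect the comparison
against the nuclear-enhanced power corrections of Qiu and Vitev~\cite{qv}. In
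their tree-level resummation, and in the fully coherent region, the quark PDFs
in $F_1$ and $F_3$ are evaluated at $x_B[1+(m_f^2+\Lambda_A^2)/Q^2]$. Here $m_f$
is the mass of the outgoing quark and $\Lambda_A^2\propto A^{1/3}-1$. For light
quarks at $(x,Q^2)$ and for charm at $(\lambda x,\lambda Q^2)$, this argument is
the same, namely $x(1+\Lambda_A^2/Q^2)$. The tree-level form of
Eq.~(\ref{eq:main}) for the transverse structure functions therefore survives to
all orders in $\Lambda_A^2/Q^2$ within their approximation. Longitudinal and other
power corrections are not covered by this argument.

\section{Conclusions}

Inclusive and charm-production neutrino data on a nucleus determine its
charged-lepton $F_2$, with the full dependence on the charm mass. The comparison
made in Ref.~\cite{sch} through a parameterized fit can therefore be made with a
single identity, in which no proton baseline appears. If the identity fails, no
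choice of leading-twist PDFs of the kind assumed here can describe both
processes. At NLO, Eq.~(\ref{eq:bound}) gives the exact room left by the
uncertainties of the inputs, and Eq.~(\ref{eq:Rbound}) limits the difference
between the two nuclear correction factors.

We have not evaluated the identity on data, so we do not decide whether the
NuTeV measurements satisfy it. Such a test needs the dimuon acceptance and
branching fraction, and the experimental correlations. The all-order relation is
a statement about the perturbative series, while positivity and the bounds are
established only at NLO. The next order can be obtained from the same matrix
inversion using the two-loop coefficient functions~\cite{nnlo}. Applying the test
to iron would show whether the long-standing tension is a property of the fits
or of the measurements, and hence whether these data can be restored to the PDF
analyses used at the LHC.

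\end{document}
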